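\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\otv}[1]{[#1]^{\mathrm{vir}}_{\mathrm{OT}}}
\newcommand{\bfv}[1]{[#1]^{\mathrm{vir}}_{\mathrm{BF}}}
\newcommand{\HOM}{\mathop{\mathcal{H}om}\nolimits}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
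\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title[The $\DT_4/\DT_3$ correspondence for fiber classes]{A short proof of the $\DT_4/\DT_3$ correspondence for fiber classes on Calabi-Yau 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cao and Qu comparing the sheaf theoretic Gopakumar-Vafa invariants of a Calabi-Yau 4-fold fibered over a curve with those of a smooth fiber. The main point is that the cone defining the relative $\DT_3$ class is an affine line bundle over the cone defining the $\DT_4$ class.
\end{abstract}

\maketitle

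\section{Introduction}

\subsection{Counting one dimensional sheaves on Calabi-Yau 4-folds}

Fix a connected smooth complex projective 4-fold $X$ with $K_X\simeq\cO_X$, and a class $0\neq\beta\in H_2(X,\bZ)$. The stable sheaves of dimension one, class $\beta$ and Euler characteristic $1$ have a fine projective moduli scheme $M_\beta(X)$. An orientation of it determines the Oh-Thomas class \cite{OT}
\[
[M_\beta(X)]^\vir\in A_1(M_\beta(X))\otimes\bZ[\tfrac12],
\]
which agrees in rational homology with the class of Borisov and Joyce \cite{BJ,OT2}. Write $q$ for the projection along $X$, and normalize the universal sheaf $\bG$ by $\det \mathbf{R}q_*\bG\simeq\cO$. For $\gamma\in H^*(X,\bQ)$ put
\[
\tau_k(\gamma)=q_*\big(\gamma\cup\ch_{3+k}(\bG)\big),\qquad
\langle\tau_k(\gamma)\rangle_\beta=\int_{[M_\beta(X)]^\vir}\tau_k(\gamma).
\]
According to conjectures of Cao-Maulik-Toda \cite{CMT} and Cao-Toda \cite{CT}, these numbers determine the Gopakumar-Vafa type invariants of Klemm and Pandharipande \cite{KP}.

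\subsection{Fiber classes}

Suppose that $\pi\colon X\to C$ is a surjection with connected fibers onto a smooth projective curve, and that $\pi_*\beta=0$. Choose a dense open set $U\subset C$ over which $\pi$ is smooth. For $c\in U$, the fiber $i\colon X_c\hookrightarrow X$ is a Calabi-Yau 3-fold. There is a morphism $M_\beta(X)\to C$ (Lemma \ref{base}) whose fiber over $c$ is
\[
M_\beta(X_c)=\bigsqcup_{i_*\beta'=\beta}M_{\beta'}(X_c).
\]
This fiber carries a $\DT_3$ virtual class \cite{BF,Tho}. Its degree is the sum of Katz's genus zero invariants \cite{Katz} of the classes $\beta'$.

At a point $x=[i_*\cF]$ of $M_\beta(X_c)$, the subspace
\begin{equation}\label{Ix}
I_x=\im\Big(i_*\colon\Ext^2_{X_c}(\cF,\cF)\to\Ext^2_X(i_*\cF,i_*\cF)\Big)
\end{equation}
is maximal isotropic for the Serre pairing (Theorem \ref{main}), so an orientation gives it a sign. The \textit{canonical orientation} of $M_\beta(X_c)$ is the one making every $I_x$ positive. It is the orientation of that name in \cite{CQ}, see Remark \ref{same}.

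\subsection{Main results}

We reprove the following theorem of Cao and Qu \cite[Theorem 1.1]{CQ}. It settles \cite[Conjecture 2.4]{CMT} and the formula of \cite[\S1.7]{CT} under the stated hypothesis on orientations.

\begin{thm}[proved in \S\ref{numerical}]\label{intro1}
Fix $c\in U$, and suppose $M_\beta(X)$ is given an orientation whose restriction to $M_\beta(X_c)$ is canonical. Then for $L=\pi^*\cO_C(c)$ and all $\gamma\in H^2(X,\bQ)$,
\begin{gather}
\langle\tau_0(\gamma\cup c_1(L))\rangle_\beta
=\int_\beta\gamma\cdot\langle\tau_1(c_1(L))\rangle_\beta
=\int_\beta\gamma\cdot\int_{[M_\beta(X_c)]^\vir}1,\label{first}\\
\tfrac1{12}\langle\tau_0(c_2(X))\rangle_\beta+\langle\tau_2(1_X)\rangle_\beta=0.\label{second}
\end{gather}
\end{thm}

As in \cite{CQ}, the identities \eqref{first} come from an equality of cycle classes. Let $i_c\colon\{c\}\to C$ be the inclusion.

\begin{thm}[Corollary \ref{fiber}]\label{intro2}
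Under the same hypothesis, $i_c^![M_\beta(X)]^\vir=[M_\beta(X_c)]^\vir$.
\end{thm}

Here is the idea. Let $M\subset M_\beta(X)$ be the part lying over $U$. Its $\DT_4$ class is defined by a cone $Z_G$ in an orthogonal bundle $Q$ of rank $2n$. Its relative $\DT_3$ class is defined by a cone $Z_F$ in a bundle $B$, which can be chosen of rank $n+1$. Pushing sheaves forward from the fibers to $X$ gives a linear map $u\colon B\to Q$ with one dimensional kernels. On the other hand, $Z_F\to Z_G$ is a base change of the map from the relative to the absolute intrinsic normal cone of $M$, so its fibers are also one dimensional. This forces $Z_F=u^{-1}(Z_G)$. The image of $u$ has rank $n$, and it is isotropic because $\Ext^4$ vanishes on a smooth 3-fold. The two virtual classes are therefore equal.

We comment on earlier work. Computing a $\DT_4$ class inside a maximal isotropic subbundle is an idea of Cao-Leung \cite{CL} and Oh-Thomas \cite{OT}. Maximal isotropic subspaces given by $\Ext^2$ on a divisor appear in \cite[\S6]{CL} and \cite[Proposition 2.8]{CK}, and the product of a 3-fold with an elliptic curve is treated in \cite{CMT}. The relation between relative and absolute intrinsic normal cones is standard, see e.g.\ \cite{KKP}. From \cite{CQ} we take the plan of comparing the two classes over $U$. Lemma \ref{base} and Lemma \ref{compat}(1) are versions of their Propositions 2.6 and 3.4, with shorter proofs, and the latter starts from the same properties of the Atiyah class.

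The proof in \cite{CQ} shows that a certain triangle is self-dual, using a series of compatibilities in Grothendieck duality. It then builds a maximal isotropic complex with the $3\times3$ lemma, factors the obstruction theory through it, and compares two perfect obstruction theories by Siebert's formula. None of these steps is needed here. Nor do we need Park's virtual pullback formula \cite{Par}, the alternative route mentioned in \cite{CQ}. No result of \cite{CQ} is used in the proofs.

\section{Preliminaries}

\subsection{Conventions}

Schemes are separated and of finite type over $\bC$, and points are closed. Functors between derived categories carry no $\mathbf{L}$ or $\mathbf{R}$. A vector bundle $B$ is identified with its total space, and $0^!_B$ is the inverse of flat pullback to $B$ on Chow groups. A subcone of $B$ is closed and contains the zero section.

\subsection{The map to the base curve}

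\begin{lem}\label{base}
Let $\cG$ be an $S$-flat family on $S\times X$ of sheaves in $M_\beta(X)$. There is a unique morphism $f\colon S\to C$ such that $\cG$ is the pushforward of a sheaf on $S\times_CX$.
\end{lem}

\begin{proof}
Each $\cG_s$ is simple, so its support is connected. Since $\pi_*\beta=0$, the support lies in one fiber of $\pi$. For an affine open $C'\subset C$, let $S'\subset S$ be the open set where this fiber lies over $C'$. Any $f$ as in the statement has $f^{-1}(C')=S'$. Multiplication by functions pulled back along $\pi$ gives a homomorphism
\[
\Gamma(C',\cO)\to\End(\cG|_{S'\times X})=\Gamma(S',\cO),
\]
where the equality holds for every flat family of stable sheaves \cite[Lemma 4.6.3]{HL}. So there is exactly one $f\colon S'\to C'$ such that $f^*t-\pi^*t$ annihilates $\cG|_{S'\times X}$ for all $t\in\Gamma(C',\cO)$. These functions generate the ideal of $S'\times_CX$ in $S'\times\pi^{-1}(C')$. By uniqueness the local morphisms glue.
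\end{proof}

Pushforward along a closed immersion does not affect flatness or stability. Hence the resulting map $f\colon M_\beta(X)\to C$ is the relative moduli scheme of stable sheaves on the fibers of $\pi$, and $f^{-1}(c)=M_\beta(X_c)$.

\subsection{Ext groups of a sheaf on a fiber}

\begin{lem}\label{ext}
For $c\in U$ and a simple sheaf $\cF$ on $X_c$, there is an exact sequence
\[
0\to\Ext^1(\cF,\cF)\xrightarrow{i_*}\Ext^1(i_*\cF,i_*\cF)\to\bC\to
\Ext^2(\cF,\cF)\xrightarrow{i_*}\Ext^2(i_*\cF,i_*\cF).
\]
\end{lem}

\begin{proof}
The divisor $X_c$ has trivial normal bundle. So $i^*i_*\cF$ has two cohomology sheaves, in degrees $-1$ and $0$, both isomorphic to $\cF$. Truncation gives a triangle $\cF[1]\to i^*i_*\cF\to\cF$ whose second arrow is the counit. Apply $\Hom(-,\cF)$ and adjunction.
\end{proof}

\section{Comparison of obstruction theories}

\subsection{The two obstruction theories}

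Put $M=f^{-1}(U)$. Let $j\colon M\times_CX\to M\times X$ be the inclusion and $p=q\circ j$. By Lemma \ref{base}, the universal sheaf on $M\times X$ has the form $G=j_*F$. The maps $p,q$ are smooth and projective, and $F,G$ are flat over $M$. Thus $F$, $G$ and
\[
H_F=p_*\HOM(F,F),\qquad H_G=q_*\HOM(G,G)
\]
are perfect. The projection formula gives, naturally in $J\in\mathrm{D}_{\mathrm{qcoh}}(M)$,
\begin{equation}\label{corep}
\Hom(H_F^\vee,J)=\Hom(F,F\otimes p^*J),\qquad
\Hom(H_G^\vee,J)=\Hom(G,G\otimes q^*J).
\end{equation}
As $\pi$ is flat, the Atiyah classes relative to $X$ are maps
\[
\At(F)\colon F\to F\otimes p^*\bL_{M/U}[1],\qquad
\At(G)\colon G\to G\otimes q^*\bL_M[1].
\]
By \eqref{corep} and truncation they give the usual obstruction theories (\cite[\S4]{HT}, \cite[\S4]{OT})
\[
\phi_F\colon W=\tau^{[-1,0]}(H_F^\vee[-1])\to\bL^{\geqslant-1}_{M/U},\qquad
\phi_G\colon V=\tau^{[-2,0]}(H_G^\vee[-1])\to\bL^{\geqslant-1}_M.
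\]

By simplicity and Serre duality, each truncation removes two line bundles, which locally split off. So $W$ and $V$ are perfect of amplitude $[-1,0]$ and $[-2,0]$. Moreover, for $s\colon S\to M$ with $S$ affine and $k=1,2$,
\begin{equation}\label{coh}
H^{k-1}(S,s^*W^\vee)=\Ext^k(F_S,F_S),\qquad
H^{k-1}(S,s^*V^\vee)=\Ext^k(G_S,G_S).
\end{equation}
Serre duality gives $\rk W=0$, and Riemann-Roch gives $\rk V=2-\chi(G_x,G_x)=2$.

\subsection{The map induced by pushforward}

We use two standard properties of the Atiyah class: it is natural in the complex, and it commutes with pullback via the canonical map of cotangent complexes (\cite[IV.2.3]{Ill}, \cite[\S1.1]{Ku}). Write $\rho$ for the canonical map $\bL_M\to\bL_{M/U}$, and also for its shifts and truncations.

\begin{lem}\label{compat}
There is a morphism $\sigma\colon V\to W$ such that
\begin{enumerate}
\item $\phi_F\circ\sigma=\rho\circ\phi_G$;
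\item on the groups \eqref{coh}, $\sigma^\vee$ acts as the pushforward functor along $S\times_CX\hookrightarrow S\times X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\epsilon\colon j^*G\to F$ be the counit. The adjoint of $\epsilon\otimes\id$ is the projection formula isomorphism $G\otimes q^*J\simeq j_*(F\otimes p^*J)$. So $j_*$ is a natural transformation from the first functor in \eqref{corep} to the second. By Yoneda's lemma it is composition with a morphism $H_G^\vee\to H_F^\vee$. Shift and truncate this morphism to obtain $\sigma$.

For $J=s_*\cO_S$, the objects $F\otimes p^*J$ and $G\otimes q^*J$ are the direct images of $F_S$ and $G_S$. Taking $J=s_*\cO_S[k]$ therefore gives (2).

Statement (1) is the truncation of the identity $j_*\At(F)=(\id\otimes q^*\rho)\circ\At(G)$, which is adjoint to
\[
\At(F)\circ\epsilon=(\epsilon\otimes p^*\rho)\circ j^*\At(G).
\]
Both sides equal $(\epsilon\otimes\id)\circ\At(j^*G)$: the left by naturality, the right by compatibility with pullback.
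\end{proof}

\section{Virtual classes and cones}

\subsection{The two virtual classes}\label{recall}

We recall the definitions. Let $\fC_M$ and $\fC_{M/U}$ be the absolute and relative intrinsic normal cones \cite{BF}.

Given a resolution $W^\vee\simeq[B^0\to B^1]$ by vector bundles, $\phi_F$ embeds $\fC_{M/U}$ in the stack $[B^1/B^0]$. Let $Z_F\subset B^1$ be its preimage. The class $\bfv{M}=0^!_{B^1}[Z_F]$ does not depend on the resolution, and it commutes with base change (\cite[\S5 and Proposition 7.2]{BF}, \cite[Corollary 4.3]{HT}):
\begin{equation}\label{bc}
i_c^!\bfv{M}=[M_\beta(X_c)]^\vir,\qquad c\in U.
\end{equation}

By \cite[\S4]{OT} there is a self-dual resolution in degrees $0,1,2$,
\begin{equation}\label{sd}
V^\vee\simeq[T\xrightarrow{a}Q\xrightarrow{a^\vee}T^\vee].
\end{equation}
Here $T$ is a vector bundle, and $Q$ is an orthogonal bundle whose form induces the Serre pairing $\tr(\xi\circ\eta)$ on $\Ext^2(G_S,G_S)$. Orientations of $M$ are the same as orientations of $Q$. An orientation assigns to each maximal isotropic subbundle $\Lambda\subset Q$ a locally constant sign $(-1)^{|\Lambda|}$. The composite $[Q^\vee\to T^\vee]\to V\to\bL_M^{\geqslant-1}$ embeds $\fC_M$ in $[Q/T]$. Its preimage $Z_G\subset Q$ is an isotropic cone, and $\otv{M}=\sqrt{0^!_Q}\,[Z_G]$. This construction commutes with restriction to open sets, so for the restricted orientation $\otv{M}=[M_\beta(X)]^\vir|_M$. The only other property of the square root Gysin map that we need is \cite[Lemma 3.5]{OT}:
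\begin{equation}\label{sqrt}
\sqrt{0^!_Q}\,[Z_G]=(-1)^{|\Lambda|}\,0^!_\Lambda[Z_G]
\quad\text{if $\Lambda$ is maximal isotropic and contains $Z_G$.}
\end{equation}

\subsection{A lemma on cones}

\begin{lem}\label{cones}
Let $u\colon B\to Q$ be a map of vector bundles on $M$ with $\dim\ker u_x=1$ at every point $x$. Let $Z'\subset B$ and $Z\subset Q$ be subcones, and suppose $u$ restricts to a smooth surjection $Z'\to Z$ of relative dimension one. Then $\Lambda=\im u$ is a subbundle of $Q$ containing $Z$, and $0^!_\Lambda[Z]=0^!_B[Z']$.
\end{lem}

\begin{proof}
For a point $z\in Z$, the scheme $u^{-1}(z)$ is an affine line. The fiber $Z'_z$ is a closed subscheme of it of dimension one, hence all of it. Since $Z'$ is flat over $Z$, the ideal sheaf of $Z'$ in $u^{-1}(Z)$ restricts to zero on each fiber. By Nakayama's lemma, $Z'=u^{-1}(Z)$.

Restricting to the zero section of $Z$, we see that $u^{-1}(0)=\Spec\Sym(\coker u^\vee)$ is flat over $M$. So $\coker u^\vee$ is locally free, and $u$ is a surjection onto a subbundle $\Lambda$. The faithfully flat map $Z'\to Z$ lands in $\Lambda$, so $Z\subset\Lambda$. Finally, $[Z']$ is the flat pullback of $[Z]$ along $B\to\Lambda$, which gives the formula.
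\end{proof}

\section{Application to fiber classes}

\subsection{Comparison of virtual classes}

\begin{thm}\label{main}
For any resolution \eqref{sd}, there is a maximal isotropic subbundle $\Lambda\subset Q$ containing $Z_G$ such that
\[
0^!_\Lambda[Z_G]=\bfv{M}.
\]
Its fiber $\Lambda_x$ is the preimage of the subspace $I_x$ of \eqref{Ix} under $\ker a_x^\vee\to\Ext^2(G_x,G_x)$. In particular $I_x$ is maximal isotropic.
\end{thm}

\begin{proof}
\textit{Step 1: the map $u$.}
As $M$ is quasi-projective and $W^\vee$ has amplitude $[0,1]$, we can represent $\sigma^\vee$ by a chain map from a complex of vector bundles $[B^0\to B^1]$ to \eqref{sd}. By Lemmas \ref{compat}(2) and \ref{ext}, it is injective on $H^0$ at every point. This says that $B^0\to T\oplus B^1$ is injective on fibers. So the pushout $B$ of $T\leftarrow B^0\to B^1$ is a vector bundle, $[T\to B]$ is another resolution of $W^\vee$, and $\sigma^\vee$ is represented by
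\[
\xymatrix@R=16pt{
T\ar[r]\ar@{=}[d] & B\ar[d]^{u}\ar[r] & 0\ar[d]\\
T\ar[r]^{a} & Q\ar[r]^{a^\vee} & T^\vee.
}
\]
At a point $x$, the kernel-cokernel sequence of the composite $T_x\to B_x\to\ker a_x^\vee$ reads
\[
0\to\Ext^1(F_x,F_x)\xrightarrow{i_*}\Ext^1(G_x,G_x)\to\ker u_x\to
\Ext^2(F_x,F_x)\xrightarrow{i_*}\Ext^2(G_x,G_x).
\]
Comparing with Lemma \ref{ext}, we get $\dim\ker u_x=1$.

\textit{Step 2: the cones.}
Passing from complexes to cone stacks \cite[\S2]{BF}, Lemma \ref{compat}(1) gives a 2-commutative square
\[
\xymatrix@R=16pt{
\fC_{M/U}\ \ar@{^{(}->}[r]\ar[d] & [B/T]\ar[d]^{u}\\
\fC_M\ \ar@{^{(}->}[r] & [Q/T].
}
\]
To describe the left arrow, embed $M$ over $U$ in $A=\bP^N\times U$, with normal cone $C_{M/A}$. The arrow is then the natural map
\[
[C_{M/A}/T_{A/U}|_M]\to[C_{M/A}/T_A|_M],
\]
which is smooth and surjective of relative dimension $\dim U=1$. Now pull the square back along $Q\to[Q/T]$. The right arrow becomes $u\colon B\to Q$, and the left arrow becomes its restriction $Z_F\to Z_G$. Lemma \ref{cones} applies. Hence $\Lambda=\im u$ is a subbundle containing $Z_G$, and
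\[
0^!_\Lambda[Z_G]=0^!_B[Z_F]=\bfv{M}.
\]
By Step 1, $a(T_x)\subset\Lambda_x\subset\ker a_x^\vee$ and $\Lambda_x/a(T_x)=I_x$.

\textit{Step 3: $\Lambda$ is maximal isotropic.}
Two sections $v,w$ of $B$ over an affine open $S\subset M$ define classes $\xi,\eta\in\Ext^2(F_S,F_S)$. By Lemma \ref{compat}(2), the pairing of $u(v)$ with $u(w)$ is
\[
\tr(j_*\xi\circ j_*\eta)=\tr j_*(\xi\circ\eta).
\]
This vanishes: $H_F$ has amplitude $[0,3]$, so $\Ext^4(F_S,F_S)=0$. Thus $\Lambda$ is isotropic. Finally, $\rk W=0$ and $\rk V=2$ mean that $\rk B=\rk T$ and $\rk Q=2\rk T-2$. Therefore $\rk\Lambda=\rk B-1=\frac12\rk Q$.
\end{proof}

An orientation of $Q_x$ induces one of its isotropic reduction $\ker a_x^\vee/a(T_x)=\Ext^2(G_x,G_x)$, in such a way that $\Lambda_x$ and $I_x$ have the same sign. So the canonical orientation is the one for which $\Lambda$ is positive.

\begin{rmk}\label{same}
Let us check that this is the orientation defined in \cite[Lemma 4.2 and Proposition 5.2]{CQ}. There, the map $V\to W$ induced by $j_*$ is factored through a complex $K$. A resolution \eqref{sd} is chosen in which $K^\vee\to V^\vee$ is the inclusion of a subcomplex $[T\to\Lambda']$, with $\Lambda'\subset Q$ maximal isotropic, and the orientation is the one determined by $\Lambda'$. The factorization shows that $I_x\subset\Lambda'_x/a(T_x)$. Applying Theorem \ref{main} to this resolution, we find $\Lambda_x\subset\Lambda'_x$, and the two have equal dimension. So the orientations agree at every point.
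\end{rmk}

\begin{cor}\label{fiber}
For every orientation of $M_\beta(X)$ and every $c\in U$,
\[
i_c^![M_\beta(X)]^\vir=(-1)^{|\Lambda|}\,[M_\beta(X_c)]^\vir,
\]
where the sign is taken on each connected component. If the orientation is canonical on $M_\beta(X_c)$, all these signs are $+1$.
\end{cor}

\begin{proof}
Theorem \ref{main} and \eqref{sqrt} give $[M_\beta(X)]^\vir|_M=(-1)^{|\Lambda|}\bfv{M}$. The map $i_c^!$ factors through restriction to $M$ and respects the decomposition of $M$ into connected components. Now use \eqref{bc}.
\end{proof}

\subsection{Numerical identities}\label{numerical}

The virtual class is a 1-cycle, so it is enough to evaluate the insertions on curves.

\begin{lem}\label{curve}
Let $g\colon\Sigma\to M_\beta(X)$ be a map from a smooth connected projective curve, and let $e$ be the degree of $N=g^*f^*\cO_C(c)$. For $L=\pi^*\cO_C(c)$ and $\gamma\in H^2(X,\bQ)$,
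\begin{gather*}
\int_\Sigma g^*\tau_0(\gamma\cup c_1(L))=e\int_\beta\gamma,\qquad
\int_\Sigma g^*\tau_1(c_1(L))=e,\\
\int_\Sigma g^*\Big(\tfrac1{12}\tau_0(c_2(X))+\tau_2(1_X)\Big)=0.
\end{gather*}
\end{lem}

\begin{proof}
Let $\cG$ be the pullback of $\bG$ to $\Sigma\times X$. It is a sheaf on $\Sigma\times_CX$, where $L$ and $N$ have the same pullback. Hence $\cG\otimes L\simeq\cG\otimes N$. Both line bundles come from curves, so their Chern characters are $1+c_1$, and
\[
\ch(\cG)\cup c_1(L)=\ch(\cG)\cup c_1(N).
\]
The class $c_1(N)$ is $e$ times the class of a slice $\{s\}\times X$. The first two integrals are therefore
\[
e\int_X\gamma\cup\ch_3(\cG_s)=e\int_\beta\gamma
\qquad\text{and}\qquad
e\int_X\ch_4(\cG_s)=e\,\chi(\cG_s)=e.
\]
Next, $\ch_k(\cG)=0$ for $k<3$ and $\td(X)=1+\frac1{12}c_2(X)+\cdots$. By Grothendieck-Riemann-Roch for $\Sigma\times X\to\Sigma$, the third integral is the degree of $\det q_*\cG$. This is zero by the normalization of $\bG$.
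\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
Write $[M_\beta(X)]^\vir=\sum_k m_k\,g_{k*}[\Sigma_k]$, with $m_k\in\bQ$ and with $g_k$ and $e_k$ as in Lemma \ref{curve}. By Corollary \ref{fiber},
\[
\sum_k m_ke_k=\deg i_c^![M_\beta(X)]^\vir=\int_{[M_\beta(X_c)]^\vir}1.
\]
Summing the identities of Lemma \ref{curve} with weights $m_k$ gives \eqref{first} and \eqref{second}.
\end{proof}

\begin{rmk}
The proof of \eqref{second} used only the normalization of $\bG$. That identity therefore holds for every $X$, every $\beta$ and every orientation, whether or not $X$ is fibered.
\end{rmk}

\end{document}
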